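\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title{First-order matrix model criticality\\ from collective resonant tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that resonant tunneling causes a first-order transition of the false vacuum of the Hermitian matrix model with a tilted quartic potential. All $N$ eigenvalues cross the barrier within an exponentially small range of the coupling. We obtain the critical couplings, the jump and the crossover, together with the large-$N$ law of escape in real time through a single and through a double barrier. We also prove that, if the classical periods of the wells are incommensurate, no tuning of the couplings lets a finite fraction of the eigenvalues escape.
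\end{abstract}

\section{Introduction}

A quantum particle can cross a thick barrier with a probability of order one if it finds a level of the same energy on the other side. The singlet sector of the one-dimensional Hermitian matrix model consists of $N$ free fermions \cite{BIPZ}, so one may ask whether such a resonance can change the state of the model at large $N$.

Tada \cite{Tada} proposed that it can. He considered a Fermi sea held behind a double barrier, tuned the barrier to be transparent at one energy, and suggested that the result is a new critical point of first order. It would differ from the familiar critical point at which the Fermi level reaches the top of a barrier \cite{KM}. The suggestion was based on the transmission coefficient of a single wave, and the critical behavior was left open.

In this paper we establish such a transition and compute its properties. The essential point is that the resonance must be \emph{collective}: a finite fraction of the levels must resonate at the same coupling. In the quartic model we find an exact eigenstate, which agrees at large $N$ with the false vacuum on one side of a critical coupling and lies entirely in the other well on the other side. The slope of its energy jumps by an amount proportional to the depth of the Fermi sea (Theorem \ref{static}). We then determine what fraction of the eigenvalues escapes in real time, for every exponential scale of the time and of the detuning. For a sextic potential with a double barrier, resonance halves the exponent of the crossing time (Theorem \ref{dynamic}). Finally, we show that a resonance at isolated energies is not sufficient. For wells with incommensurate periods only $o(N)$ eigenvalues ever escape, even when the conditions of Ref.~\cite{Tada} are met (Theorem \ref{nogo}).

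Much is known about a single particle in these potentials. Resonances between asymmetric wells were studied in Refs.~\cite{Nieto,Song}. The alignment of the levels of the two potentials used below, to all orders of perturbation theory, is known from supersymmetric quantum mechanics \cite{BY,Aoyama,Kamata}. The closest of these works is Ref.~\cite{Kamata}, which also derives exact quantization conditions, for a tilt of order $\hbar$. Our condition (\ref{quant}) is of the type familiar from exact WKB analysis \cite{DDP}, which has recently been applied to a tilt of order one \cite{MP,Absence}. We do not claim the alignment itself as new. The matrix model requires control of the eigenfunctions of $O(N)$ excited levels, at a tilt of order one and for arbitrarily long times. We obtain it from Wronskian identities, without Borel summation.\footnote{The dephasing of free fermions tunneling in a symmetric double well is discussed in Ref.~\cite{Salasnich}. The ground state of free fermions in several wells is analyzed in Ref.~\cite{DL}, where resonances are excluded by taking almost every value of the couplings.}

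Our analysis is restricted to the singlet sector and to Fermi levels below the top of the barrier.

\section{Resonant tunneling of all levels}\label{one}

Consider the operator
\begin{equation}
h=-\hbar^2\frac{d^2}{dx^2}+V(x),\qquad V=w(x)^2+2s\,x^{d-1},\qquad s=\hbar\nu ,\label{V}
\end{equation}
in one of the two cases
\begin{equation}
d=2:\quad w=x^2-1,\quad 0\le s<\frac{4}{3\sqrt3};\qquad\qquad
d=3:\quad w=x^3-x,\quad 0\le s<\frac16 .
\end{equation}
The first is the general quartic double well, up to affine changes of $x$ and $V$. The second is a symmetric triple well, whose outer wells are separated by a double barrier. We allow $s$ to depend on $\hbar$, provided that it converges to a point of the stated range. Thus $\nu$ may be of order $1/\hbar$.

We number the wells from the right. Let $E_0$ be the bottom of the first well, and let $E_*$ be the top of the adjacent barrier, located at $x_*$. For $E_0<E<E_*$ the $2d$ zeros $z_1>z_2>\cdots$ of $Q=V-E$ are real and simple. With $p=|Q|^{1/2}$, define
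\begin{equation}
A=\int_{z_2}^{z_1}p\,dx,\qquad S=\int_{z_3}^{z_2}p\,dx,\qquad \tilde A=\int_{z_4}^{z_3}p\,dx .
\end{equation}
The classical periods in the first two wells are $T=2\partial_EA$ and $\tilde T=2\partial_E\tilde A$. All estimates in this section are uniform for $E$ in a compact interval $K\subset(E_0,E_*)$.

Let $\xi(x)=\int_{z_1}^x\sqrt Q\,dx$, continued from $x>z_1$ through the upper half-plane, and let $U=\int_0^xw\,dx$. Since $\sqrt Q=w+s/x+O(x^{-2})$, we have
\begin{equation}
\xi=U+s\log x+c+o(1)\qquad(x\to\infty)\label{xi}
\end{equation}
with a real constant $c$. In successive wells $\sqrt Q$ equals $ip,-ip,ip$, and in the forbidden regions it is real. To the left of all the turning points, therefore, $\Im\xi=\tilde A-(d-1)A$. Comparison with Eq.~(\ref{xi}) gives
\begin{equation}
\tilde A=(d-1)A+\pi s,\qquad \tilde T=(d-1)T .\label{periods}
\end{equation}
Hence, if one Bohr--Sommerfeld level of the first well meets a level of the second well, all of them do. This does not yet imply resonance. The Bohr--Sommerfeld rule has an error $O(\hbar^2)$, whereas resonance needs an accuracy $e^{-S/\hbar}$. We need an exact form of Eq.~(\ref{periods}).

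By Sibuya's theorem \cite[Chap.~2]{Sibuya}, the equation $hy=Ey$ has solutions $y_k$, entire in $x$ and $E$, such that
\begin{equation}
y_k\sim x^{-d/2}\exp\Bigl[-\frac{(-1)^k}{\hbar}(U+s\log x)\Bigr],\qquad
\Bigl|\arg x-\frac{k\pi}{d+1}\Bigr|<\frac{3\pi}{2(d+1)},\label{yk}
\end{equation}
as $x\to\infty$. This relation may be differentiated. Writing $W(y,\tilde y)=y\tilde y'-y'\tilde y$ and evaluating at infinity, we obtain exactly
\begin{equation}
W(y_k,y_{k+1})=(-1)^k\,2/\hbar .\label{wr}
\end{equation}

Let us find $y_1$ and $y_2$ on the real axis. We use the standard description of the Stokes lines, the curves $\Re\xi=\text{const}$ that issue from turning points \cite[Chap.~3]{Fedoryuk}. For a polynomial $Q$ they form no closed contour. They cut the plane into domains which $\xi$ maps onto vertical half-planes or strips, with one half-plane for each of the $2d+2$ directions $k\pi/(d+1)$.

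Here each well is a Stokes line, and one further line enters the upper half-plane from each $z_i$. That line cannot return to the real axis, since it would form a closed contour with its mirror image. The half-plane domains are therefore the $2d$ domains above and below the wells and the two that contain the ends of the real axis. In particular, the domain above the $k$th well contains the direction $k\pi/(d+1)$. The domain above the first well is mapped onto $\Re\xi<0$, and that above the second well onto $\Re\xi>S$. Between them, the region above the barrier is mapped onto $0<\Re\xi<S$, $\Im\xi<-A$.

It follows that each point of the first well or of the barrier can be reached from infinity in the first domain along a straight ray in the $\xi$ plane, on which $\Re\xi$ increases. We take a horizontal ray for a point of the well and a ray of slope $1$ for a point of the barrier. Rays of slope $0$ and $-1$ do the same for the second domain, with $\Re\xi$ decreasing. These rays avoid the turning points. The Liouville--Green theorem \cite[Chap.~6, \S11]{Olver} gives a relative error $O(\hbar)$ along such paths, so that, with $C=e^{-c/\hbar}$,
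\begin{equation}
\begin{aligned}
y_1&=C\,Q^{-1/4}e^{\xi/\hbar}\,(1+O(\hbar))&&\text{in the first well and the barrier},\\
y_2&=C^{-1}Q^{-1/4}e^{-\xi/\hbar}\,(1+O(\hbar))&&\text{in the barrier and the second well}.
\end{aligned}\label{wkb}
\end{equation}
This holds on compact sets without turning points, together with the corresponding formulas for $y_1'$ and $y_2'$. On the same paths $\Re\xi$ remains monotonic when $E$ moves in a small complex disk. By Cauchy's estimate, the $E$ derivatives of the error terms are also $O(\hbar)$.

For real $E$ the flux $J(y)=\hbar\Im(\bar yy')$ is constant on the real axis. Evaluating it in the wells, we find $J(y_1)=C^2(1+O(\hbar))$ and $J(y_2)=C^{-2}e^{-2S/\hbar}(1+O(\hbar))$. Both are positive, and we define
\begin{equation}
f=\frac{y_1}{\sqrt{J(y_1)}},\qquad g=\frac{e^{i\theta}y_2}{\sqrt{J(y_2)}},\qquad
\varepsilon=\sqrt{J(y_1)J(y_2)},
\end{equation}
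where
\begin{equation}
\theta=\pi\nu\quad(d=2),\qquad
\theta=\frac{\pi(2\nu+1)}4\quad(d=3,\text{ even}),\qquad
\theta=\frac{\pi(2\nu+3)}4\quad(d=3,\text{ odd}).\label{theta}
\end{equation}
For $d=3$ we treat the two parity sectors separately.

With these phases, $\Im f$ and $\Im g$ satisfy the boundary conditions exactly. First, $y_0$ is real, and $W(y_0,f)>0$ by Eq.~(\ref{wr}). Thus $W(y_0,\Im f)=0$, and $\Im f$ is a multiple of $y_0$. The multiple is negative, because $\hbar W(\Re f,\Im f)=J(f)=1$. Next, for $d=2$, Eq.~(\ref{yk}) shows that $v=e^{-i\pi\nu}y_3$ is real, and that it is negative and decays as $x\to-\infty$. Since $W(g,v)>0$, the same argument shows that $\Im g$ is a positive multiple of $v$. For $d=3$, Eq.~(\ref{yk}) shows that $e^{i\pi(2\nu+3)/4}y_2$ is real on the imaginary axis. On the real axis its imaginary part is therefore odd and its real part is even. Hence $\Im g$ has the parity indicated in Eq.~(\ref{theta}).

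Now write $f=\alpha g+\beta\bar g$. Equation (\ref{wr}) fixes $\beta=W(f,g)/W(\bar g,g)$, and conservation of flux gives $|\alpha|^2-|\beta|^2=1$. Thus
\begin{equation}
\beta=\frac{ie^{i\theta}}{\varepsilon},\qquad
\alpha=-\frac{i\sqrt{1+\varepsilon^2}}{\varepsilon}\,e^{-i(\chi+\theta)},\label{ab}
\end{equation}
which defines a real phase $\chi(E)$. Neither $\chi$ nor $\varepsilon$ depends on the parity sector. In the barrier, Eq.~(\ref{wkb}) gives $\bar g=-e^{-2i(\theta+A/\hbar)}g\,(1+O(\hbar))$, and likewise for the derivative. The two terms of $W(f,g)$ are equal to leading order there, so no cancellation occurs. Consequently $\alpha/\beta=-W(f,\bar g)/W(f,g)=e^{-2i(\theta+A/\hbar)}(1+O(\hbar))$, and
\begin{equation}
\varepsilon=e^{-S/\hbar}(1+O(\hbar)),\qquad \chi=\frac{2A}{\hbar}+\pi+O(\hbar)\pmod{2\pi},\qquad
\partial_E\chi=\frac T\hbar+O(\hbar).\label{est}
\end{equation}
We also have $\partial_E\varepsilon=O(\varepsilon/\hbar)$.

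Put $\kappa=\alpha-\bar\beta$, so that $\Im f=\Im(\kappa g)$. The energy $E$ is an eigenvalue precisely when $\Im f$ is proportional to $\Im g$, that is, when $\kappa$ is real. By Eq.~(\ref{ab}), this condition reads
\begin{equation}
\chi+\theta=\pm\gamma\pmod{2\pi},\qquad \gamma=\arccos\frac{\cos\theta}{\sqrt{1+\varepsilon^2}} .\label{quant}
\end{equation}
For the two signs we then have
\begin{equation}
\Im f=\kappa_\pm\Im g,\qquad
\kappa_\pm=\frac{\sin\theta\mp\sqrt{\sin^2\theta+\varepsilon^2}}{\varepsilon}.\label{kappa}
\end{equation}
Equations (\ref{quant}) and (\ref{kappa}) are exact, and \emph{$\theta$ does not depend on $E$}. When $\sin\theta=0$, we have $|\kappa_\pm|=1$ for every level at once. A shift of $\theta$ by $\pi$ only changes the signs of $g$ and $\kappa$, so from now on we reduce $\theta$ to $[-\pi/2,\pi/2]$.

To convert amplitudes into probabilities, define
\begin{equation}
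\begin{aligned}
R_E&=-\Bigl(\frac2{Tp}\Bigr)^{1/2}\sin\Bigl(\frac1\hbar\int_x^{z_1}p+\frac\pi4\Bigr)&&(z_2<x<z_1),\\
L_E&=\Bigl(\frac2{\tilde Tp}\Bigr)^{1/2}\sin\Bigl(\theta+\frac A\hbar-\frac1\hbar\int_x^{z_3}p-\frac{3\pi}4\Bigr)&&(z_4<x<z_3),
\end{aligned}
\end{equation}
and extend them by zero. Their $L^2$ norms tend to $1$. By Eq.~(\ref{wkb}), $\Im f=(T/2)^{1/2}R_E+O(\hbar)$ and $\Im g=(\tilde T/2)^{1/2}L_E+O(\hbar)$ on compact subsets of the respective wells.

Let $\psi=k\Im f$, with $k>0$, be a normalized eigenfunction. These formulas show that $k$ and $k\kappa$ are bounded. Inside the forbidden regions $\psi$ and $\psi'$ are exponentially small, by the Agmon estimate \cite{HS}. Near a turning point we integrate the identity
\begin{equation}
\bigl(\hbar^2\psi'^2-Q\psi^2\bigr)'=-V'\psi^2
\end{equation}
over a neighborhood of radius $\delta$. The bracket is $O(\sqrt\delta)+o(1)$ at the allowed end and $o(1)$ at the forbidden end, and $V'\neq0$. The probability in this neighborhood is thus $O(\sqrt\delta)+o(1)$. Letting $\delta\to0$ after $\hbar\to0$ and using $\tilde T=(d-1)T$, we obtain in $L^2$, uniformly in $\theta$,
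\begin{equation}
\psi=\frac{\mathcal R_E+\kappa L_E}{\sqrt{1+\kappa^2}}+o(1).\label{shape}
\end{equation}
Here $\mathcal R_E=R_E$ for $d=2$. For $d=3$, $\mathcal R_E(x)=[R_E(x)\pm R_E(-x)]/\sqrt2$, according to the parity.

Finally, we compare these states with those of the isolated first well. Let $\phi$ be a normalized eigenfunction on $(x_*,\infty)$ with $\phi(x_*)=0$ and energy $e\in K$. It is a multiple of $\Im f$, so the preceding argument gives $\phi=R_e+o(1)$, for a suitable choice of sign. The Bohr--Sommerfeld rule for one well \cite{Fedoryuk,Yafaev} states that these levels correspond one-to-one to integers $l$, with
\begin{equation}
A(e)=\pi\hbar\bigl(l+\tfrac12\bigr)+O(\hbar^2).\label{BS}
\end{equation}
We may therefore choose the branch of $\chi$ so that $\chi(e)=O(\hbar)$. Since $|\partial\gamma/\partial\varepsilon|\le1$, the derivative $\partial_E\gamma$ is exponentially small. By Eq.~(\ref{est}), each equation $\chi=-\theta\pm\gamma$ then has exactly one root $E_\pm$ near $e$. Two regimes will be needed.

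We call the level \emph{locked} if $\theta/\varepsilon\to0$. Then $\gamma=\varepsilon(1+o(1))$, and
\begin{equation}
\chi(E_\pm)=\pm\varepsilon\,(1+o(1)),\qquad \kappa_\pm=\mp1+o(1).\label{locked}
\end{equation}
We call it \emph{detuned} if $\varepsilon/\theta\to0$. In that case let $E_r$ be the root whose sign is that of $\theta$. The mean value theorem, applied to $\cos\theta-\cos\gamma=\frac12\varepsilon^2\cos\theta\,(1+o(1))$, gives
\begin{equation}
\chi(E_r)=\tfrac12\varepsilon^2\cot\theta\,(1+o(1)),\qquad \kappa=o(1).\label{detuned}
\end{equation}
The roots in Eqs.~(\ref{locked}) and (\ref{detuned}) lie within $o(\hbar)$ of $e$. Over this distance $R_E$ and $L_E$ change by $o(1)$ in norm, and $\varepsilon$ changes by a factor $1+o(1)$. A difference in $\chi$ corresponds to an energy difference $\hbar/T$ times as large, up to a factor $1+o(1)$.

\section{Matrix model}\label{mm}

Let $M$ be an $N\times N$ Hermitian matrix with the Hamiltonian
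\begin{equation}
H=-\hbar^2\Delta_M+\Tr V(M),\qquad N\to\infty,\qquad N\hbar\to\lambda>0 .
\end{equation}
After multiplication by the Vandermonde determinant, a singlet wave function describes $N$ free fermions with the one-particle Hamiltonian $h$ \cite{BIPZ}. Their positions are the eigenvalues of $M$.

Our order parameter is the expected fraction $m$ of the eigenvalues in a given region. In a Slater determinant, $m$ is the average of the probabilities of the $N$ orbitals to be in that region. The variance of the fraction is at most $1/(4N)$, so the fraction is deterministic at large $N$.

In the true ground state $m$ cannot jump. The limiting density is the Thomas--Fermi density, which is continuous in the couplings. The reason is that both members of a doublet below the Fermi level are filled, and mixing them has no effect. The relevant state is instead the \emph{false vacuum} $\Phi$, in which the first well alone is filled. We define it as the singlet ground state with all the eigenvalues confined to $x>x_*$. It is the Slater determinant of the lowest $N$ Dirichlet eigenfunctions $\phi_j$, with energies $e_j$.

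The Fermi energy $\mu$ is given by $A(\mu)=\pi\lambda$, and we assume that $\mu<E_*$. By Weyl's law, the $e_j$ have the limiting distribution
\begin{equation}
d\rho(E)=\frac{T(E)}{2\pi\lambda}\,dE,\qquad E_0<E<\mu .\label{rho}
\end{equation}
In such limiting formulas, classical quantities are evaluated at the limit of $s$. Our results will be expressed through the fraction of the sea whose barrier action is less than $\sigma$,
\begin{equation}
F(\sigma)=\rho\{E:S(E)<\sigma\}.
\end{equation}
Since $S$ is strictly decreasing, $F$ is continuous. It equals $0$ for $\sigma\le S(\mu)$ and $1$ for $\sigma\ge S(E_0)$. In between it is given by $F(S(E))=1-A(E)/A(\mu)$.

The measure $\rho$ has no atoms. In computing $m$ we may therefore discard the levels within $\delta$ of finitely many energies, and let $\delta\to0$ after $N\to\infty$. We always discard those near $E_0$, so that Section \ref{one} applies to the rest, and those near the thresholds that appear below.

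\section{First-order criticality through resonant tunneling}

Take $d=2$, and let $\psi_0,\psi_1,\dots$ be the eigenfunctions of $h$ in order of increasing energy. Let $n\ge0$ be an integer, which may grow with $N$, and put $\nu=n+\eta$ with $|\eta|\le1/2$. The Slater determinant
\begin{equation}
\Psi_n(\nu)=\psi_n\wedge\psi_{n+2}\wedge\dots\wedge\psi_{n+2N-2}
\end{equation}
is an exact singlet eigenstate of $H$. The levels of $h$ are simple, so this state and its energy $\mathcal E$ are analytic in $\nu$ at finite $N$.

By Weyl's law and Eq.~(\ref{periods}), the number of levels of $h$ below $E\in(E_0,E_*)$ is
\begin{equation}
\frac{A+\tilde A}{\pi\hbar}+o(N)=n+\frac{2A}{\pi\hbar}+o(N).
\end{equation}
The energies of the occupied orbitals thus have the distribution $\rho$ of Eq.~(\ref{rho}).

We next decide which sign in Eq.~(\ref{kappa}) belongs to these orbitals. With the unreduced phase $\theta=\pi\nu$, we found that $\Im f$ is negative near $+\infty$ and that $\Im g$ is negative near $-\infty$. Since $\psi_k$ has $k$ nodes, its $\kappa$ has the sign $(-1)^k$. With the reduced phase $\theta=\pi\eta$, the sign is $(-1)^{k-n}$. Every occupied orbital therefore has $\kappa=\kappa_->0$. By Eq.~(\ref{shape}), its probability to lie in $x<x_*$ is
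\begin{equation}
\frac{\kappa_-^2}{1+\kappa_-^2}+o(1)=\frac12+\frac{\sin\pi\eta}{2\sqrt{\sin^2\pi\eta+\varepsilon^2}}+o(1).\label{P}
\end{equation}
Suppose that $\hbar\log(1/|\eta|)\to\sigma\in[0,\infty]$ and that $\eta$ has a fixed sign. By Eq.~(\ref{est}), this probability tends to $(1+\sgn\eta)/2$ if $S(E)>\sigma$, and to $1/2$ if $S(E)<\sigma$. Averaging with $\rho$ gives the limit of $m$.

If $\eta<0$ and $\sigma<S(\mu)$, all the retained levels are detuned, and the occupied ones are the roots $E_r$ of Eq.~(\ref{detuned}). These correspond one-to-one to the Dirichlet levels, and each eigenfunction is $\phi_j+o(1)$. As the two sets of energies have the same distribution, the one-particle density matrices of $\Psi_n$ and $\Phi$ differ by $o(N)$ in trace norm.

It remains to find the slope of the energy. The Hellmann--Feynman formula gives $\partial_s\mathcal E=2\langle\Tr M\rangle$. All the orbitals have bounded energy and hence bounded $\langle x^4\rangle$, so we may compute $\langle x\rangle$ from Eq.~(\ref{shape}). Since $\partial_sp=-x/p$ in the wells, the mean position is $-\partial_sA/T+o(1)$ in the state $R_E$ and $-\partial_s\tilde A/T+o(1)$ in the state $L_E$. By Eq.~(\ref{periods}), an orbital that moves from the first well to the second changes its mean position by $-\pi/T+o(1)$. The period cancels when we average over the sea:
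\begin{equation}
\int\frac{\pi}{T}\,d\rho=\frac{\mu-E_0}{2\lambda}.
\end{equation}
We have proved the following.

\begin{theorem}\label{static}
Let $d=2$ and $\nu=n+\eta$, where $|\eta|\le1/2$, the sign of $\eta$ is fixed, and $\hbar\log(1/|\eta|)\to\sigma$. In the eigenstate $\Psi_n(\nu)$, the fraction of the eigenvalues in $x<x_*$ satisfies
\begin{equation}
m\to\frac12+\frac{\sgn\eta}{2}\,\bigl[1-F(\sigma)\bigr].\label{m}
\end{equation}
For $\sigma<S(\mu)$, and in particular for fixed $\eta\ne0$, we have $m\to0$ below $\nu=n$ and $m\to1$ above it. Below $\nu=n$ the state then agrees with the false vacuum, up to $o(N)$ in the trace norm of the one-particle density matrix. For every fixed $0<\eta\le1/2$,
\begin{equation}
\frac1N\frac{\partial\mathcal E}{\partial s}\bigg|_{\nu=n+\eta}-\frac1N\frac{\partial\mathcal E}{\partial s}\bigg|_{\nu=n-\eta}\ \longrightarrow\ -\frac{\mu-E_0}{\lambda}.\label{latent}
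\end{equation}
\end{theorem}

This is a first-order transition of the branch of eigenstates that continues the false vacuum. The order parameter jumps from $0$ to $1$, and the jump (\ref{latent}) plays the role of the latent heat. At finite $N$ the jump is rounded over a range $|\eta|\lesssim e^{-S(\mu)/\hbar}$, and Eq.~(\ref{m}) gives its full profile. Successive critical values of $s$ are only $\hbar$ apart. The coupling that resolves the transition is therefore $\nu=s/\hbar$, which explains why it is not seen in the planar solution.

\section{Escape in real time}

We now prepare the false vacuum $\Phi$ and let it evolve under $H$. Let $\bar m$ be the average of $m$ over the times between $0$ and $t$. We measure the distance from resonance by
\begin{equation}
D=|\sin\pi\nu|\quad(d=2),\qquad D=|\cos\pi\nu|\quad(d=3),
\end{equation}
and assume that
\begin{equation}
\hbar\log(1/D)\to\sigma,\qquad \hbar\log t\to\tau,\qquad \sigma,\tau\in[0,\infty].\label{scales}
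\end{equation}
The orbitals evolve independently. The evolution is unitary, so an error $o(1)$ in the expansion of $\phi_j$ in exact eigenfunctions remains $o(1)$ at all times.

First let $d=2$. Then $D=|\sin\theta|$, so a level is detuned if $S>\sigma$ and locked if $S<\sigma$. A detuned orbital is within $o(1)$ of a single eigenfunction, and it never leaves its well. For a locked one, Eqs.~(\ref{shape}) and (\ref{locked}) give
\begin{equation}
\psi_\pm=\frac{R\mp L}{\sqrt2}+o(1),\qquad \phi_j=\frac{\psi_++\psi_-}{\sqrt2}+o(1),\qquad
E_+-E_-=\frac{2\hbar\varepsilon}{T}(1+o(1)).
\end{equation}
Its probability to be in the second well at time $t'$ is $\sin^2[(E_+-E_-)t'/2\hbar]+o(1)$. The time average tends to $1/2$ if $S<\tau$ and to $0$ if $S>\tau$.

Next let $d=3$. Of the two reduced phases in Eq.~(\ref{theta}), let $\theta$ be the one of smaller modulus and $\theta'$ the other. Then $|\theta|\le\pi/4$, $D=|\sin2\theta|$ and $\cot\theta'=-\tan\theta$. The primed sector is always detuned. It supplies one eigenfunction $\psi'=\mathcal R'+o(1)$, of energy $E_r'$, and we have $\phi_j=(\mathcal R+\mathcal R')/\sqrt2+o(1)$.

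If $S>\sigma$, the unprimed sector is also detuned. The orbital then oscillates between the two outer wells, and its probability to be in the middle well stays $o(1)$. In Eq.~(\ref{detuned}) the shifts of the two sectors have opposite signs, so they cannot cancel in the difference:
\begin{equation}
|E_r-E_r'|=\frac{\hbar\varepsilon^2}{2T}\,|\cot\theta+\tan\theta|\,(1+o(1))=\frac{\hbar\varepsilon^2}{TD}(1+o(1)).
\end{equation}
The probability to be in the far well is $\sin^2[(E_r-E_r')t'/2\hbar]+o(1)$. Its average tends to $1/2$ if $2S-\sigma<\tau$ and to $0$ if $2S-\sigma>\tau$.

If $S<\sigma$, the unprimed sector is locked, and three eigenfunctions take part:
\begin{equation}
\phi_j=\frac{\psi_++\psi_-}{2}+\frac{\psi'}{\sqrt2}+o(1),\qquad
\psi_\pm=\frac{\mathcal R\mp L}{\sqrt2}+o(1),\qquad
E_\pm-E_r'=\pm\frac{\hbar\varepsilon}{T}(1+o(1)).
\end{equation}
With $a_\pm=e^{-i(E_\pm-E_r')t'/\hbar}$, the probabilities to be in the far and middle wells are
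\begin{equation}
P_{\rm far}=\frac{|a_++a_--2|^2}{16}+o(1),\qquad P_{\rm mid}=\frac{|a_+-a_-|^2}{8}+o(1).\label{three}
\end{equation}
If $S>\tau$, then $a_\pm\to1$ throughout the time interval, and both probabilities vanish. If $S<\tau$, the cross terms average to zero, leaving $3/8$ and $1/4$. Summing over the levels with the weight $\rho$, we obtain the following.

\begin{theorem}\label{dynamic}
Start from the false vacuum and assume Eq.~(\ref{scales}). For $d=2$, the averaged fraction of the eigenvalues in $x<x_*$ satisfies
\begin{equation}
\bar m\to\tfrac12F\bigl(\min(\sigma,\tau)\bigr).
\end{equation}
For $d=3$, the averaged fractions in $|x|<x_*$ and in $x<-x_*$ satisfy
\begin{align}
\bar m_{\rm mid}&\to\tfrac14F\bigl(\min(\sigma,\tau)\bigr),\\
\bar m_{\rm far}&\to\tfrac38F\bigl(\min(\sigma,\tau)\bigr)+\tfrac12\max\Bigl\{0,\ F\Bigl(\frac{\sigma+\tau}2\Bigr)-F(\sigma)\Bigr\}.
\end{align}
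\end{theorem}

The long-time state is thus discontinuous in $\nu$ at $N=\infty$. In the quartic model the escaped fraction is $1/2$ at integer $\nu$ and $0$ at every other fixed $\nu$. In the sextic model the middle well receives a quarter of the eigenvalues at half-integer $\nu$, and none otherwise.

At half-integer $\nu$, Eq.~(\ref{three}) also shows that each retained orbital passes through both barriers with a probability tending to $1$, at its own time $t'=\pi T/\varepsilon$. This is the counterpart, for a trapped fermion, of the unit transmission coefficient used in Ref.~\cite{Tada}. The passage is not instantaneous. A finite fraction of the sea first reaches the far well at $\tau=S(\mu)$ on resonance, compared with $\tau=2S(\mu)$ away from it.

\section{More general potentials}

The results above rest on the constant rational ratio of periods in Eq.~(\ref{periods}). We now show that such a ratio is necessary.

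Let $V$ be a confining polynomial. The potential at finite $N$ may be any polynomial of the same degree whose coefficients converge to those of $V$. Fill one well up to the Fermi energy $\mu$, defining $\Phi$ by Dirichlet walls at points where $V>\mu$. We assume that between the walls the set $\{V<E\}$ is a single interval for $E_0<E\le\mu$. Let $T$ be the period of this well. Let $A_i$ and $T_i$ be the actions and periods of the other components of $\{V<E\}$. We call the well \emph{incommensurate} if no ratio $T_i/T$ equals a rational constant on a subinterval of $(E_0,\mu)$.

Assume that this is the case. After discarding small neighborhoods of the critical values of $V$, it suffices to treat a compact energy interval $K$ that contains none of them. Fix another well $i$, and put $r=T_i/T$ and $u_j=A_i(e_j)/(\pi\hbar)$. For fixed $l$, Eq.~(\ref{BS}) and Taylor's formula give
\begin{equation}
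u_{j+l}-u_j=l\,r(e_j)+o(1)
\end{equation}
uniformly for $e_j\in K$. Shifting the index $j$ by $l$ changes only $O(l)$ terms of a sum over $e_j\in K$. We average over $0\le l<B$ and obtain, for each integer $k\ne0$,
\begin{equation}
\limsup_{N\to\infty}\Bigl|\frac1N\sum_{e_j\in K}e^{2\pi iku_j}\Bigr|
\le\int_K\Bigl|\frac1B\sum_{l=0}^{B-1}e^{2\pi iklr(E)}\Bigr|\,d\rho(E).
\end{equation}
The function $r$ is analytic and is not a rational constant, so it is irrational almost everywhere. By dominated convergence, the right-hand side tends to zero as $B\to\infty$. Weyl's criterion then shows that the $u_j$ are equidistributed modulo $1$.

By Eq.~(\ref{BS}) for well $i$, the levels of that well occur where $A_i/(\pi\hbar)$ is within $O(\hbar)$ of a half-integer. Hence, for small $\delta$, all but a fraction $O(\delta)+o(1)$ of the $e_j\in K$ are at least $\delta\hbar$ away from every other level of the isolated wells.

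We now use the standard comparison with isolated wells \cite{HS}. Place a Dirichlet wall in each barrier. The eigenvalues of $h$ in the interior of $K$ then correspond one-to-one to those of the isolated wells, with exponentially small differences. Moreover, after a cutoff near the walls, $\phi_j$ satisfies $(h-e_j)\phi_j=0$ up to an exponentially small error. For each of the $e_j$ selected above, $h$ therefore has exactly one eigenvalue within $\delta\hbar/2$ of $e_j$. By the spectral theorem, $\phi_j$ is exponentially close to the corresponding eigenfunction, so it stays in its well at all times. Letting $\delta\to0$ and then shrinking the discarded neighborhoods, we obtain the following.

\begin{theorem}\label{nogo}
If the filled well is incommensurate, the fraction $m(t)$ of the eigenvalues outside its walls satisfies
\begin{equation}
\lim_{N\to\infty}\ \sup_{t\in\mathbb R}\ m(t)=0 ,
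\end{equation}
however the couplings are tuned with $N$ as they approach their limits.
\end{theorem}

For example, fill an outer well of a triple well. Suppose that the adjacent barrier is higher than the other barrier, and that the top of the lower barrier lies above $E_0$. Each $T_i$ diverges as $E$ approaches that top, while $T$ stays finite. By analyticity, no ratio $T_i/T$ is constant on an interval. Theorem \ref{nogo} thus applies to an open set of double-barrier potentials. It continues to apply if the two barrier actions are made equal and the middle well is tuned to resonance at one energy, which are the conditions of Ref.~\cite{Tada}.

\section{Conclusion}

We have shown that the first-order criticality suggested in Ref.~\cite{Tada} exists, and that it requires a stronger condition than the one proposed there. A macroscopic transfer of eigenvalues is possible only if the periods of two wells have a constant rational ratio over a range of energies. In the quartic and even sextic models this condition holds, and an exact Wronskian identity locks the whole Fermi sea at integer and half-integer $\nu$, respectively. The quartic false vacuum then undergoes a first-order transition with the jump (\ref{latent}). In both models the crossover and the time dependence are determined by the single classical function $F$.

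We have kept the Fermi level at a fixed distance below the top of the barrier. When it approaches the top, the width $e^{-S(\mu)/\hbar}$ of the resonances becomes comparable to their spacing. It would be interesting to study that limit, where the present transition meets the critical point of the $c=1$ string.

\end{document}
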